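\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\gammakl}{\gamma_\ell^{(k)}}

\title{Prescribing the $\ell$-degree Tur\'an density of an infinite family:\\ a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

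\begin{document}
\maketitle

\begin{abstract}
Lin and Zhou proved that, for $k>\ell>2$, every $\alpha\in[0,1)$ is the
$\ell$-degree Tur\'an density of an infinite family of $k$-uniform hypergraphs
all of whose finite subfamilies have larger density. Their argument rests on the
theorem of Liu and Pikhurko that ordinary hypergraph Tur\'an densities fill an
interval. We give a short proof from first principles. It uses one explicit
construction for all $\alpha$, including $0$, and needs neither Lagrangians nor
probability. A second proof of one lemma extends the theorem to $\ell=2$, which
answers a question of Lin and Zhou.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A basic problem in extremal combinatorics is to describe the numbers that can
occur as the threshold density for containing a member of a given family. A
\emph{$k$-graph} $H$ consists of a finite set $V(H)$ of $v(H)$ vertices and a
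collection of $k$-subsets of $V(H)$, called edges. It is \emph{$\F$-free} if none
of its subgraphs is isomorphic to a member of the family $\F$. The \emph{Tur\'an
density} of $\F$ is the limit of the largest edge density of an $\F$-free
$k$-graph on $n$ vertices.

For $k=2$ the Tur\'an densities of nonempty families are
$0,\frac12,\frac23,\ldots$, by the theorem of Erd\H{o}s, Stone and
Simonovits~\cite{ESi,ESt}. For $k\ge3$ they are not well-ordered, as Frankl and
R\"odl~\cite{FR} showed. Pikhurko~\cite{Pi} proved that infinite families give
uncountably many values, and Liu and Pikhurko~\cite{LP} proved that these values
include every number sufficiently close to $1$ from below.

\subsection{\texorpdfstring{$\ell$-degree}{l-degree} Tur\'an densities}

Let $1\le\ell<k$. The \emph{link} of an $\ell$-set $S$ in a $k$-graph $H$ consists
of the $(k-\ell)$-sets $T$ for which $S\cup T$ is an edge. Its size is the
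\emph{degree} $d_H(S)$, and $\delta_\ell(H)$ denotes the least degree of an
$\ell$-set. Write $\ex^{(k)}_\ell(n,\F)$ for the largest value of $\delta_\ell(H)$
among $\F$-free $k$-graphs on $n$ vertices. The \emph{$\ell$-degree Tur\'an
density} of $\F$ is
\begin{equation}\label{eq:density}
 \gammakl(\F)=\lim_{n\to\infty}
 \frac{\ex^{(k)}_\ell(n,\F)}{\binom{n-\ell}{k-\ell}}.
\end{equation}
Lo and Markstr\"om~\cite{LM} showed that this limit exists for every family of
$k$-graphs that each have an edge.

Mubayi and Zhao~\cite{MZ} proved that the codegree densities, those with
$\ell=k-1$, are dense in $[0,1)$ when $k\ge3$. They expected much more.

\begin{conjecture}[{\cite[Conjecture~1.7]{MZ}}]\label{conj:MZ}
Let $k\ge3$. Each $\alpha\in[0,1)$ equals $\gamma^{(k)}_{k-1}(\F)$ for some
infinite family $\F$ whose finite subfamilies all have codegree density greater
than $\alpha$.
\end{conjecture}

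Lo and Markstr\"om~\cite{LM} extended the denseness result to all $k>\ell\ge2$ and
asked whether every number in $[0,1)$ occurs. The rational numbers were realized,
with finite families, by Gao, Pikhurko, Rong and Sun~\cite{GPRS1} for $\ell=k-1$,
and by Tang and Zhou~\cite{TZ} for $\ell>k/2$. Li and Liu answered the question of
Lo and Markstr\"om affirmatively; we know their work through the accounts
in~\cite{GPRS2,LZ,XY}.

Two papers obtain the stronger conclusion about finite subfamilies. Lin and
Zhou~\cite{LZ} proved it for all $k>\ell>2$. They use a random construction to turn
Lagrangians of $\ell$-graphs into $\ell$-degree densities, take the required
Lagrangians from~\cite{LP,Pi}, and treat $\alpha=0$ by another argument. They asked
whether the result holds for $\ell=2$. Gao, Pikhurko, Rong and Sun~\cite{GPRS2}
then settled the case $(k,\ell)=(3,2)$ and reproved Conjecture~\ref{conj:MZ} for
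$k\ge4$. Their proof, which concerns codegrees, realizes an interval of small
densities by $3$-graphs with labelled vertices. It continues with a cyclic
substitution, a refinement for finite subfamilies, a separate treatment of zero,
and a lift to higher uniformity.

\subsection{Main result and proof overview}

We show that it is enough to forbid every $k$-graph whose own minimum degree is
too large.

\begin{theorem}\label{thm:main}
Let $k>\ell\ge2$ and $\alpha\in[0,1)$, and put $r:=k-\ell$. There is a constant
$C>0$ such that the family $\F$ of all $k$-graphs $F$ with $v(F)\ge k$ and
\begin{equation}\label{eq:family}
 \delta_\ell(F)>\alpha\,\frac{v(F)^r}{r!}+C\,v(F)^{r-1}
\end{equation}
is infinite and satisfies $\gammakl(\F)=\alpha<\gammakl(\F')$ for every finite
$\F'\subseteq\F$.
\end{theorem}

For $\ell>2$ this is the theorem of Lin and Zhou, with an explicit family. The only
facts that we quote are the existence of the limit~\eqref{eq:density}, Maclaurin's
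inequality, and the density modulo $1$ of the multiples of an irrational number.
To our knowledge, the case $\ell=2$, $k\ge4$ is new.

\paragraph{Proof overview.}
We build a $k$-graph whose normalized minimum degree exceeds $\alpha$ and whose
vertices are divided into many \emph{levels}, so that a subgraph
satisfying~\eqref{eq:family} must meet every level. Small members of $\F$ are then
absent, and deleting the smallest level removes all the others.

To describe the idea, suppose that $r=1$. Take $m$ equal parts in a cyclic order,
where $m\alpha=t+\theta$ with $t$ an integer and $\theta\ge0$ small. The critical
$\ell$-sets, which we call tests, lie inside single parts. Each is joined to the
next $t$ parts, and needs a little more than $\theta$ of a part in addition. Suppose
that a subgraph is known to contain tests of $M$ different kinds. Join these to $M$
equally spaced arcs of the $(t+1)$st part, each of relative length
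$\lfloor\theta M\rfloor/M$. One of the arcs holds at most a $\theta$-fraction of
the subgraph's vertices in that part. Each test still lacks less than $1/M$ of a
part, and we make up for this by joining it to a new level of its own part. A
subgraph of large minimum degree is thus forced to meet the new level.

This can be repeated, because the $j$th level forms on the order of $j^2$ new
triples with the earlier ones, and so supplies that many new kinds of test. Since
$\sum_j j^{-2}$ converges, any number of levels fit inside one part.

Several ingredients come from earlier work. The cyclic partition, the averaging
around it, and the idea of letting one set force the next are due to Mubayi and
Zhao~\cite{MZ}. We follow Lin and Zhou~\cite[Section~3]{LZ} in the proof of the
averaging lemma, in discarding small parts, and in using transversal extensions and
Maclaurin's inequality when $r>1$. Test pairs whose link is an arc together with a
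reservoir appear in~\cite{GPRS2}. The new step is to use a sequence of reservoirs,
each of which supplies the tests that force the next.

\paragraph{Organization.}
Section~\ref{sec:preliminaries} contains notation and the averaging lemma.
Section~\ref{sec:construction} gives the construction and its degree estimates. The
proof for $\ell>2$ ends in Section~\ref{sec:deduction}. Section~\ref{sec:pairs}
contains the one change needed for $\ell=2$, and Section~\ref{sec:conclusion} has
closing remarks.

\section{Preliminaries}\label{sec:preliminaries}

We write $[n]=\{1,\ldots,n\}$. A \emph{weighting} of $[n]$ is a function
$\mu:[n]\to[0,\infty)$, and $\mu(A):=\sum_{x\in A}\mu(x)$. A subset of a colored set
is \emph{rainbow} if its elements have different colors. By Maclaurin's inequality,
a set $Y$ colored with $q\ge r$ colors has at most
\begin{equation}\label{eq:maclaurin}
 \binom qr\left(\frac{|Y|}{q}\right)^r
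\end{equation}
rainbow $r$-subsets, with equality if the $q$ color classes have the same size.

The next lemma is the cyclic averaging argument of~\cite{MZ}
and~\cite[Lemma~3.3]{LZ}, with a fractional last term.

\begin{lemma}\label{lem:cyclic}
Let $t\ge0$ be an integer, let $\theta\in[0,1)$, and let $(y_i)_{i\in\Z_m}$ be
nonnegative numbers, not all zero. Then some $i$ with $y_i>0$ satisfies
\[
 w_i:=y_{i+1}+\cdots+y_{i+t}+\theta y_{i+t+1}
 \le\frac{t+\theta}{m}\sum_{j\in\Z_m}y_j.
\]
\end{lemma}

\begin{proof}
The right-hand side is the average of the $w_i$, so the inequality holds for some
$i$. If $y_i=0$, then $w_i-w_{i-1}=(1-\theta)y_{i+t}+\theta y_{i+t+1}\ge0$, so it
also holds for $i-1$. Decrease $i$ until $y_i>0$.
\end{proof}

\section{A cyclic construction and its degrees}\label{sec:construction}

We first set up the levels inside one part. We then join the parts cyclically and
estimate the degrees of the resulting $k$-graph and of its subgraphs.

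\subsection{Levels and arcs}\label{sec:levels}

In the following lemma, $A(S)$ is the arc assigned to $S$, and $R(S)$ is the
reservoir that makes up its shortfall.

\begin{lemma}\label{lem:levels}
For all $\ell\ge2$ and $\eps>0$ there is $\theta_0\in(0,1)$ such that, for every
$\theta\in[0,\theta_0)$ and every integer $s\ge4$, the following holds for some
$\xi>0$ and infinitely many $n$. There are two partitions
\[
 [n]=P_0\cup P_1=X_0\cup\cdots\cup X_s
\]
and, for each $b\in\{0,1\}$ and each $\ell$-set $S\subseteq P_b$, sets
$A(S)\subseteq[n]$ and $R(S)\subseteq P_{1-b}$, with these properties.
\begin{enumerate}
\item Every such $S$ satisfies $|A(S)|+\eps|R(S)|\ge(\theta+\xi)n$.
\item Let $\mu$ be a weighting of $[n]$, and let $W\subseteq[n]$ have at least
$4\ell$ points and be disjoint from some $X_j$. Then some $\ell$-set
$S\subseteq W$, contained in $P_0$ or in $P_1$, satisfies
\[
 \mu(A(S))\le\theta\mu([n])
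 \qquad\text{and}\qquad
 |R(S)\cap W|<\ell.
\]
\end{enumerate}
\end{lemma}

The case $\ell=2$ is not needed for the theorem of Lin and Zhou and is left to
Section~\ref{sec:pairs}.

\begin{proof}[Proof for $\ell\ge3$]
For $j\ge4$, let
\[
 \cL_j:=\bigl\{\{a,a',j-1\}:0\le a\le a'<j-1,\quad
 a\equiv a'\equiv j+1\pmod 4\bigr\}.
\]
These families are pairwise disjoint, and
$M_j:=|\cL_j|=\binom{\lfloor(j+1)/4\rfloor+1}{2}$ is positive and grows
quadratically. Put $\eta_j:=\theta$ for $0\le j\le3$ and
$\eta_j:=\min\{\theta,1/M_j\}$ for $j\ge4$. As $\sum_j1/M_j$ converges,
$\sum_j\eta_j$ tends to $0$ with $\theta$. Choose $\theta_0$ so that
$\sum_j\eta_j<\eps$ whenever $\theta<\theta_0$.

Given $\theta$ and $s$, we can therefore find $\xi>0$ and rational numbers
$\rho_0,\ldots,\rho_s$ with sum $1$ such that $\eps\rho_j\ge\eta_j+\xi$ for all $j$.
Let $n$ be any positive integer for which all the numbers $\rho_jn$ and $n/M_j$ with
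$j\le s$ are integers. Partition $[n]$ into sets $X_j$ of size $\rho_jn$, and say that
the points of $X_j$ have \emph{level} $j$. Let $P_0$ and $P_1$ consist of the points of
even and of odd level, respectively.

For each $j$ with $4\le j\le s$, cut $[n]$ into $M_j$ equal pieces, arrange them in a
cycle, and index them by $\cL_j$. For $L\in\cL_j$, let $A_L$ be the union of
$\lfloor\theta M_j\rfloor$ consecutive pieces, starting at piece $L$. Then
$|A_L|\ge(\theta-\eta_j)n$. Every point lies in at most $\theta M_j$ of these $M_j$
sets, so every weighting $\mu$ satisfies
\begin{equation}\label{eq:light}
 \min_{L\in\cL_j}\mu(A_L)\le\theta\mu([n]).
\end{equation}

Let $S$ be an $\ell$-subset of $P_0$ or of $P_1$, and let $L$ be the set of levels of
its points.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $L\in\cL_j$ with $4\le j\le s$, put $A(S):=A_L$ and $R(S):=X_j$.
\item Otherwise put $A(S):=\varnothing$ and $R(S):=X_j$, where $j\in\{0,1,2,3\}$ is
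congruent to $\max L+1$ modulo $4$.
\end{enumerate}
In both cases $j$ differs in parity from the levels in $L$, and
$|A(S)|\ge(\theta-\eta_j)n$. Since $\eps|X_j|\ge(\eta_j+\xi)n$, this proves~(i).

For~(ii), call level $j$ \emph{full} if $|X_j\cap W|\ge\ell$. By assumption, some level
is not full.

\smallskip
\noindent\emph{Case 1: the levels $0,1,2,3$ are all full.}
Let $j\ge4$ be the least level that is not full, and let $L\in\cL_j$ attain the minimum
in~\eqref{eq:light}. All levels in $L$ are full and $|L|\le3\le\ell$, so some $\ell$-set
$S\subseteq W$ has exactly $L$ as its set of levels. By~(a), this $S$ is as required.

\smallskip
\noindent\emph{Case 2: one of the levels $0,1,2,3$ is not full.}
As $|W|\ge4\ell$, there are $\ell$ points of $W$ whose levels have a common residue $a$
modulo $4$. Go through $0,1,2,3$ cyclically, starting at $a+1$, and stop at the first
level $j$ that is not full. Either $j-1\equiv a\pmod4$, or the level visited just before
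$j$ is full. Hence $W$ contains an $\ell$-set $S$ whose levels are all congruent to
$j-1$ modulo $4$. The level sets in~(a) meet two residue classes, so~(b) applies to $S$.
It gives $A(S)=\varnothing$ and $R(S)=X_j$, as required.
\end{proof}

\subsection{The construction}

Fix $k>\ell\ge2$ and $\alpha\in[0,1)$, and put $r:=k-\ell$. Choose $q\ge k$ so large that
$\kappa_0:=r!\binom{q-\ell}{r}q^{-r}>\alpha$. Put $\kappa:=r!\binom qr q^{-r}$, so that
$\kappa\ge\kappa_0$, and define $\beta\in[0,1)$ by
\[
 \kappa\beta^r=\alpha.
\]
Let $\theta_0$ be given by Lemma~\ref{lem:levels} for $\eps=1/q$. Choose an integer
$m>1/(1-\beta)$ such that
\[
 m\beta=t+\theta\qquad\text{with }t\in\Z\text{ and }0\le\theta<\theta_0.
\]
For rational $\beta$, a large multiple of the denominator will do. For irrational
$\beta$, such an $m$ exists because the multiples of $\beta$ are dense modulo $1$. Note
that $t\ge0$ and $t+1<m$. Finally, put
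\[
 C:=4\ell qm+\ell.
\]
All these constants depend only on $k$, $\ell$ and $\alpha$. Now let $s\ge4$, and take
$\xi$, $n$ and the sets supplied by Lemma~\ref{lem:levels}.

\begin{definition}\label{def:H}
Let $V:=\Z_m\times[q]\times[n]$ and $N:=|V|$. The vertex $(i,c,x)$ has \emph{color} $c$
and belongs to the \emph{part} $V_i$. The sets $\{(i,c)\}\times P_b$ are called
\emph{classes}, and a \emph{test} is an $\ell$-subset of a class. For a test
$S=\{(i,c)\}\times S_0$, put
\[
 Y_S:=V_{i+1}\cup\cdots\cup V_{i+t}\cup
 \bigl(\{i+t+1\}\times[q]\times A(S_0)\bigr),
 \qquad
 R_S:=\{(i,c)\}\times R(S_0).
\]
The $k$-graph $H$ on $V$ has the following edges:
\begin{enumerate}
\item all $k$-sets that contain no test;
\item all sets $S\cup T$, where $S$ is a test and $T$ is a rainbow $r$-set that lies in
$Y_S$ or meets $R_S$.
\end{enumerate}
For $0\le j\le s$, put $Z_j:=\Z_m\times[q]\times X_j$.
\end{definition}

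In~(ii), the set $T$ avoids the class of $S$. Indeed, $Y_S$ is disjoint from $V_i$
because $t+1<m$; and if $T$ meets $R_S$, then its only vertex of color $c$ lies in
$R_S$, which is in another class. Being rainbow, $T$ has at most one vertex in any
class. As $\ell\ge2$, it follows that $S$ is the only test in the $k$-set $S\cup T$.
Therefore
\begin{equation}\label{eq:link}
 \text{the link of a test $S$ consists of the rainbow $r$-sets that lie in $Y_S$ or meet $R_S$.}
\end{equation}

\subsection{The degree estimates}

The two properties in Lemma~\ref{lem:levels} give a lower bound for $H$ and an upper
bound for its subgraphs.

\begin{theorem}\label{thm:degrees}
For every $s\ge4$ there is $\alpha_s>\alpha$, independent of $n$, such that the
following hold.
\begin{enumerate}
\item $\delta_\ell(H)\ge\alpha_sN^r/r!$.
\item If a subgraph $F$ of $H$ has $v\ge k$ vertices and avoids some $Z_j$, then
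$\delta_\ell(F)\le\alpha v^r/r!+Cv^{r-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Lower bound.}
Suppose first that the $\ell$-set $S$ is not a test. If $T$ is a rainbow $r$-set sharing
no color with $S$, then $S\cup T$ contains no test, since tests are monochromatic. Hence
\[
 d_H(S)\ge\binom{q-\ell}{r}\left(\frac Nq\right)^r=\kappa_0\frac{N^r}{r!}.
\]

Next let $S=\{(i,c)\}\times S_0$ be a test, and write $|Y_S|=yN$ and $|R_S|=zN$. These
two sets are disjoint, and Lemma~\ref{lem:levels}(i) gives
\[
 1\ge y+z=\frac{tn+|A(S_0)|+|R(S_0)|/q}{mn}\ge\beta+\frac{\xi}{m}.
\]
The set $Y_S$ has equally many vertices of each color, while $R_S$ is monochromatic.
So~\eqref{eq:link} yields
\[
 d_H(S)=\binom qr\left(\frac{yN}{q}\right)^r
 +zN\binom{q-1}{r-1}\left(\frac Nq\right)^{r-1}
 =\kappa(y^r+rz)\frac{N^r}{r!}
 \ge\kappa(y+z)^r\frac{N^r}{r!},
\]
where the last step holds because $x^r$ has derivative at most $r$ on $[0,1]$. This
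proves~(i) with $\alpha_s:=\min\{\kappa_0,\kappa(\beta+\xi/m)^r\}>\alpha$.

\medskip
\noindent\emph{Upper bound.}
Obtain $U$ from $V(F)$ by discarding $V(F)\cap V_i$ whenever this set has fewer than
$4\ell q$ vertices. At most $4\ell qm$ vertices are discarded. If $U$ is empty, then
$v\le C$ and $\delta_\ell(F)\le v^r\le Cv^{r-1}$. Otherwise, Lemma~\ref{lem:cyclic}
applied to $y_i:=|U\cap V_i|$ gives an index $i$ with
\begin{equation}\label{eq:goodpart}
 y_i\ge4\ell q
 \qquad\text{and}\qquad
 y_{i+1}+\cdots+y_{i+t}+\theta y_{i+t+1}\le\beta v.
\end{equation}
For some color $c$, the set $W:=\{x:(i,c,x)\in U\}$ has at least $4\ell$ points. It
avoids $X_j$ because $F$ avoids $Z_j$. Let $\mu(x)$ be the number of colors $c'$ with
$(i+t+1,c',x)\in U$, so that $\mu([n])=y_{i+t+1}$. Lemma~\ref{lem:levels}(ii) and
\eqref{eq:goodpart} now give a test $S=\{(i,c)\}\times S_0\subseteq U$ with
\[
 |U\cap Y_S|=y_{i+1}+\cdots+y_{i+t}+\mu(A(S_0))\le\beta v
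 \qquad\text{and}\qquad
 |U\cap R_S|<\ell.
\]
At most $C$ vertices of $F$ are discarded or lie in $U\cap R_S$, and at most $Cv^{r-1}$
members of the link of $S$ in $F$ contain one of them. By~\eqref{eq:link}, every other
member is a rainbow subset of $U\cap Y_S$. So~\eqref{eq:maclaurin} gives
\[
 d_F(S)\le\binom qr\left(\frac{\beta v}{q}\right)^r+Cv^{r-1}
 =\alpha\frac{v^r}{r!}+Cv^{r-1}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

\subsection{The family and its finite subfamilies}\label{sec:deduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\F$ by~\eqref{eq:family}, with the constant $C$ of
Section~\ref{sec:construction}. An $\F$-free $k$-graph is not itself a member of $\F$,
so $\gammakl(\F)\le\alpha$.

For the lower bounds it suffices to give examples of arbitrarily large order, since the
limit~\eqref{eq:density} exists. Fix $s\ge4$ and let $H$ be as in
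Definition~\ref{def:H}, with $n$ large. By Theorem~\ref{thm:degrees}(ii), every copy in
$H$ of a member of $\F$ meets each of the $s+1$ disjoint sets $Z_0,\ldots,Z_s$.

Deleting the smallest $Z_j$ therefore leaves an $\F$-free $k$-graph. We have removed at
most $N/s$ vertices, so each remaining $\ell$-set has lost at most $N^r/s$ edges. By
Theorem~\ref{thm:degrees}(i), $\gammakl(\F)\ge\alpha-r!/s$. Letting $s\to\infty$ gives
$\gammakl(\F)=\alpha$.

If $\F'\subseteq\F$ is finite, choose $s\ge4$ so that all its members have at most $s$
vertices. Then $H$ itself is $\F'$-free, and $\gammakl(\F')\ge\alpha_s>\alpha$. Since
$\gammakl(\F)=\alpha$, this also shows that $\F$ is infinite.
\end{proof}

The proof for $\ell>2$, and hence of the theorem of Lin and Zhou, is now complete.

\subsection{\texorpdfstring{The case $\ell=2$}{The case l=2}}\label{sec:pairs}

It remains to prove Lemma~\ref{lem:levels} for $\ell=2$. A new level now creates only
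linearly many new kinds of test. To compensate, we first reduce the shortfall of the
arcs by using two cycles in place of one.

\begin{lemma}\label{lem:two-cycles}
Let $0<\theta\le1/3$, let $p$ be a positive integer, and let $n$ be a multiple of
$Q:=\lceil p(p+1)/\theta\rceil$. There is a family of at most $3p/\theta$ subsets of
$[n]$, each of size at least $(\theta-\theta^2/p^2)n$, such that every weighting $\mu$
gives weight at most $\theta\mu([n])$ to one of them.
\end{lemma}

\begin{proof}
Every integer that is at least $p(p-1)$ is a nonnegative integer combination of $p$ and
$p+1$. As $Q\ge3p(p+1)$, we can write $Q=up+u'(p+1)$ with integers $u\ge p+1$ and
$u'\ge p$. Cut $[n]$ into $u$ pieces of size $pn/Q$ and $u'$ pieces of size $(p+1)n/Q$,
and arrange the pieces of each size in their own cycle. Take all unions of $p+1$
consecutive pieces of the first cycle, and all unions of $p$ consecutive pieces of the
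second. There are at most $u+u'\le Q/p\le3p/\theta$ such sets, and each has size
\[
 \frac{p(p+1)}{Q}\,n\ge\left(\theta-\frac\theta Q\right)n
 \ge\left(\theta-\frac{\theta^2}{p^2}\right)n.
\]
Let $w$ be the least of their weights. By averaging, the first cycle has weight at least
$uw/(p+1)$ and the second at least $u'w/p$. Adding these gives
$\mu([n])\ge Qw/(p(p+1))\ge w/\theta$.
\end{proof}

We also use each set of small weight many times, so that it forces a whole chain of
levels.

\begin{proof}[Proof of Lemma~\ref{lem:levels} for $\ell=2$]
If $\theta=0$, all the numbers $\eta_j$ in Section~\ref{sec:levels} vanish, and the proof
there works with $\cL_j:=\{\{j-3,j-1\}\}$. So let $0<\theta<\theta_0$, where
$\theta_0\le1/3$ is chosen with $4\theta_0+80\sqrt{\theta_0}\le\eps$. Throughout, $n$ is
any positive integer divisible by the finitely many denominators that arise.

Put $\cA_0:=\{\varnothing\}$ and $\eta_0:=\theta$. For $1\le j\le s$, let $\cA_j$ be the
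family given by Lemma~\ref{lem:two-cycles} for $p=4^j$, and put $\eta_j:=\theta^2/16^j$.
Thus all members of $\cA_j$ have size at least $(\theta-\eta_j)n$. For $0\le j\le s$, put
\[
 h_j:=\left\lceil\sqrt{3\cdot4^{j+1}/\theta}\,\right\rceil
 \le5\cdot2^j/\sqrt\theta,
\]
so that $h_j^2\ge|\cA_{j+1}|$ when $j<s$.

We partition $[n]$ into four \emph{base blocks} $B_a$, $a\in\Z_4$, and one \emph{chain}
of blocks $B_{j,A,g}$, $0\le g<4h_j$, for each $0\le j\le s$ and $A\in\cA_j$. The
\emph{demand} of a base block is $\theta$, and that of $B_{j,A,g}$ is $\eta_j$. The total
demand is at most
\[
 4\theta+20\sqrt\theta+
 \sum_{j\ge1}\frac{3\cdot4^j}{\theta}\cdot
 \frac{20\cdot2^j}{\sqrt\theta}\cdot\frac{\theta^2}{16^j}
 =4\theta+80\sqrt\theta<\eps.
\]
We can therefore fix $\xi>0$ and rational block proportions, independently of $n$, so
that $\eps|B|/n$ exceeds the demand of $B$ by at least $\xi$ for every block $B$.

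Give the points of $B_a$ the \emph{residue} $a$, and those of $B_{j,A,g}$ the residue $g$
modulo $4$. Let $P_0$ and $P_1$ consist of the points of even and of odd residue. Let
$X_j$ be the union of the chains with first index $j$, with the base blocks added to
$X_0$. For a pair $S$ inside $P_0$ or $P_1$, define $(A(S),R(S))$ as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Pairs between $B_1$ and $B_3$ receive $(\varnothing,B_{0,\varnothing,0})$.
\item For $g<4h_j-1$, pairs between $B_{j,A,g}$ and the base block $B_{g+2}$ receive
$(A,B_{j,A,g+1})$.
\item For $j<s$, assign to the members $A'$ of $\cA_{j+1}$ distinct index pairs $(g,g')$
with $0\le g,g'<4h_j$, $g\equiv1$ and $g'\equiv3\pmod4$; there are $h_j^2$ to choose
from. For each $A\in\cA_j$, pairs between $B_{j,A,g}$ and $B_{j,A,g'}$ receive
$(A',B_{j+1,A',0})$.
\item Every other pair receives $(\varnothing,B_{a+1})$, where $a$ is the residue of its
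smaller point.
\end{enumerate}
These rules concern disjoint sets of pairs. In each of them the block $R(S)$ has the
opposite parity to $S$, and its demand is at least $\theta-|A(S)|/n$. This proves~(i).

For~(ii), call a block \emph{full} if it has at least two points of $W$. Pairs with equal
residues fall under~(d). So if some base block is not full, the argument of Case~2 in
Section~\ref{sec:levels} applies, with $B_a$ in place of $X_a$. Suppose then that all
base blocks are full. For each $j$, choose $A_j\in\cA_j$ with
$\mu(A_j)\le\theta\mu([n])$. If~(ii) fails, then $R(S)$ is full whenever $S\subseteq W$
and $A(S)$ is one of $A_0,\ldots,A_s$. By~(a), the first block of the chain $(0,A_0)$ is
full. If the first block of the chain $(j,A_j)$ is full, then by~(b) all its blocks are
full, and for $j<s$ rule~(c) shows that the first block of the chain $(j+1,A_{j+1})$ is
full. By induction $W$ meets every $X_j$, a contradiction.
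\end{proof}

\section{Conclusion}\label{sec:conclusion}

For all $k>\ell\ge2$ and $\alpha\in[0,1)$, the single inequality~\eqref{eq:family}
defines a family of $\ell$-degree Tur\'an density $\alpha$ whose finite subfamilies all
have larger density. The proof needs no information about ordinary Tur\'an densities.
The exact value comes from approximating $\theta$ from below by fractions whose errors
have a small sum.

Our constant $C$ depends on how soon a multiple of $\beta$ has a small fractional part.
It is therefore large when $\beta$ lies just below a fraction with a small denominator.
We do not know whether, for fixed $k$ and $\ell$, one constant can serve for all $\alpha$
in a given compact subinterval of $[0,1)$.

\section*{Declaration on the use of AI}
The proofs and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{ESi}
P.~Erd\H{o}s and M.~Simonovits.
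A limit theorem in graph theory.
\emph{Studia Sci. Math. Hungar.}, 1:51--57, 1966.

\bibitem{ESt}
P.~Erd\H{o}s and A.~H. Stone.
On the structure of linear graphs.
\emph{Bull. Amer. Math. Soc.}, 52:1087--1091, 1946.

\bibitem{FR}
P.~Frankl and V.~R\"odl.
Hypergraphs do not jump.
\emph{Combinatorica}, 4:149--159, 1984.

\bibitem{GPRS1}
J.~Gao, O.~Pikhurko, M.~Rong, and S.~Sun.
Rational codegree Tur\'an density of hypergraphs.
arXiv:2601.00758, 2026.

\bibitem{GPRS2}
J.~Gao, O.~Pikhurko, M.~Rong, and S.~Sun.
The spectrum of codegree Tur\'an densities of $3$-graphs.
arXiv:2611.30861, 2026.

\bibitem{LZ}
H.~Lin and W.~Zhou.
The $\ell$-degree Tur\'an densities of hypergraphs: infinite families and their finite
subfamilies.
arXiv:2610.17558, 2026.

\bibitem{LP}
X.~Liu and O.~Pikhurko.
Intervals of hypergraph Tur\'an densities.
arXiv:2605.25914, 2026.

\bibitem{LM}
A.~Lo and K.~Markstr\"om.
$\ell$-degree Tur\'an density.
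\emph{SIAM J. Discrete Math.}, 28:1214--1225, 2014.

\bibitem{MZ}
D.~Mubayi and Y.~Zhao.
Co-degree density of hypergraphs.
\emph{J. Combin. Theory Ser. A}, 114:1118--1132, 2007.

\bibitem{Pi}
O.~Pikhurko.
On possible Tur\'an densities.
\emph{Israel J. Math.}, 201:415--454, 2014.

\bibitem{TZ}
Q.~Tang and W.~Zhou.
Rational values and non-principality for $\ell$-degree Tur\'an densities of hypergraphs.
arXiv:2609.18927, 2026.

\bibitem{XY}
Y.~Xiao and H.~Yang.
Denseness of single degree Tur\'an spectra.
arXiv:2612.20082, 2026.

\end{thebibliography}

\end{document}
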